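\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cay}{\textup{Cay}}
\newcommand{\sat}{\textup{sat}}
\newcommand{\fgen}[1]{\left\langle #1\right\rangle}
\newcommand{\fpres}[2]{\left\langle #1\mid #2\right\rangle}

\title[Generalized loxodromic elements and strong contraction]{Generalized loxodromic elements are strongly contracting in an overgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an element of a countable group is generalized loxodromic if and only if it is strongly contracting in a locally finite Cayley graph of some finitely generated overgroup. For small cancellation groups we strengthen the sufficient condition of Abbott and Hume, replacing the longest piece of a relator by the average piece and $C'(\frac16)$ by $C(7)$, and we show that the new condition is also necessary for two classes of presentations. We also answer two of their questions.
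\end{abstract}

\maketitle

\section{Introduction}

Many groups which are far from hyperbolic have a few directions that behave like geodesics in a hyperbolic space. Such directions can be found by letting the group act on an auxiliary hyperbolic space, or by studying closest point projections in a Cayley graph. This paper compares the two approaches.

An isometric action of $G$ on a metric space is \textbf{acylindrical} if for every $\eps$ there are $M,N$ such that at most $N$ elements move both of two given points at distance at least $M$ by at most $\eps$. An element is \textbf{generalized loxodromic} if it is loxodromic in some acylindrical action on a hyperbolic space \cite{Os}. An isometry $g$ of a graph is \textbf{strongly contracting} if its orbits are quasi-geodesics and balls disjoint from an orbit have uniformly bounded projections to it. For a locally finite Cayley graph the two notions are related as follows.
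\begin{itemize}
\item Strongly contracting elements are generalized loxodromic \cite{BBF}. Zbinden \cite{Zb} has built a single hyperbolic space which detects all of them.
\item Generalized loxodromic elements are Morse \cite{Si}, equivalently sublinearly contracting \cite{ACGH1}. Ding and Yang \cite{DY} refine this by comparing the projections in the group and in the hyperbolic space up to a sublinear error.
\end{itemize}
Neither implication can be reversed \cite{ACGH2,AH}. Even a pseudo-Anosov mapping class can fail to be strongly contracting in a Cayley graph \cite{RV}.

\subsection{Strong contraction}
Abbott and Hume \cite{AH} showed that certain elements of $C'(\frac16)$ groups are generalized loxodromic by making them strongly contracting in a larger group, equipped with an infinite generating set. Our main result is that this strategy detects every generalized loxodromic element of every countable group, and that a finite generating set suffices.

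\begin{theorem}\label{thm:main}
For an element $g$ of a countable group $G$ the following are equivalent.
\begin{enumerate}
\item $g$ is generalized loxodromic.
\item $g$ is strongly contracting for a free action of $G$ on a connected graph of bounded degree.
\item $G$ is a subgroup of a group $G'$ with a finite generating set $S'$ such that $g$ is strongly contracting in $\Cay(G',S')$.
\end{enumerate}
In \textup{(3)} one can take $G'$ to be a graphical $Gr'(\frac16)$ small cancellation group.
\end{theorem}

The new implication is (1)$\Rightarrow$(3). Encoding the elements of a group by small cancellation words, in order to prescribe their lengths in an overgroup, goes back to Olshanskii \cite{Ol}. That method controls lengths up to a multiplicative error, whereas strong contraction is not preserved by bi-Lipschitz maps \cite{ACGH2}. The main point of our proof is an encoding for which the relevant error is additive.

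\subsection{Small cancellation groups}
We turn to conditions which can be read off from a presentation $\fpres SR$. For a cyclically reduced word $w$ and $r\in R$, the \textbf{saturation} $\sat_{w^m}(r)$ is the proportion of the cyclic word $r$ covered by cyclic conjugates of $w^{\pm m}$. Let $p(r)$ be the length of the longest piece in $r$. The criterion of \cite[Theorem 1.5]{AH} says that an infinite order element $w$ of a finitely generated $C'(\frac16)$ group is generalized loxodromic if $p(r)\sat_{w^m}(r)$ is bounded for some $m$.

Saturation depends on the word and not just on the element, so any such statement needs a normalization. Call a non-empty cyclically reduced word $w$ \textbf{taut} if no $r\in R$ has the form $uv$, where $u$ is a subword of a power of $w$ and $v$ is a product of at most three pieces. In a $C'(\frac16)$ group, words with geodesic powers are taut, and every infinite order element or its square is conjugate to a taut word (Lemma \ref{lem:taut}).

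Let $\nu(u)$ be the least number of factors in a decomposition of a word $u$ into pieces and single letters. The \textbf{average piece length} of $r$ is
\[
\bar p(r)=|r|/\nu(r)\leq\max\{1,p(r)\}.
\]

\begin{theorem}\label{thm:suff}
Let $G=\fpres SR$ be a $C(7)$ presentation, where $S$ may be infinite, and let $w$ be a taut word of infinite order in $G$. If
\begin{equation}\label{eq:crit}
\sup_{r\in R}\ \bar p(r)\cdot\sat_{w^m}(r)<\infty\quad\text{for some }m\geq1,
\end{equation}
then $w$ is generalized loxodromic.
\end{theorem}

A \textbf{run} of $r$ is a maximal subword of the cyclic word $r$ which is also a subword of a power of $w$. A long run contains a long piece, so the criterion of \cite{AH} only permits runs of length $O(\sqrt{|r|})$. Condition \eqref{eq:crit} permits runs of length comparable to $|r|/\log|r|$, as in the example treated separately in \cite[Theorem 1.2]{AH}. No criterion can do better.

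\begin{theorem}\label{thm:nec}
Let $G=\fpres SR$ be a $C'(\frac16)$ presentation with $S$ finite, and let $w$ be taut and generalized loxodromic. There is a constant $C$ such that any $s\geq1$ runs of any $r\in R$ have total length at most $C|r|/\log(1+|r|/s)$. In particular $\sup_{r\in R}\sat_{w^m}(r)\leq C/\log(1+m)$.
\end{theorem}

For these groups this is a quantitative form of \cite[Theorem 1.3]{AH}, which gives no rate of decay. In two situations our conditions match exactly.

\begin{theorem}\label{thm:iff}
Let $G=\fpres SR$ be a $C'(\frac16)$ presentation with $S$ finite, and let $w$ be a taut word of infinite order. Assume one of the following.
\begin{enumerate}[\upshape(a)]
\item Each piece is a concatenation of a uniformly bounded number of powers of generators.
\item $\bar p(r)=O(\log(1+|r|))$, and for some $m_0$ and $\eps>0$ each $r\in R$ has $O(|r|^{1-\eps})$ runs of length at least $m_0$.
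\end{enumerate}
Then $w$ is generalized loxodromic if and only if \eqref{eq:crit} holds.
\end{theorem}

\subsection{Two questions of Abbott and Hume}
Question 3 of \cite{AH} asks whether a generalized loxodromic element of a finitely generated group can have arbitrarily weak contraction. It can, but not in a $C'(\frac16)$ group.

\begin{theorem}\label{thm:Q3}
\begin{enumerate}
\item Let $\rho\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\liminf_{r\to\infty}\rho(r)/r=0$. There are a group $G$, a finite generating set $S$ and a generalized loxodromic $a\in S$ such that $\fgen a$ is a geodesic in $\Cay(G,S)$ which is not $(C\rho+C)$--contracting for any constant $C$.
\item If $\fpres SR$ is $C'(\frac16)$, $S$ is finite, $a\in S$ is generalized loxodromic and $\fgen a$ is a geodesic, then $\fgen a$ is $\rho$--contracting for some $\rho(r)=O(r/\log r)$.
\end{enumerate}
\end{theorem}

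Question 1 of \cite{AH} concerns the words $w_1=b$, $w_i=w_{i-1}a^iw_{i-1}$ and the $C'(\frac16)$ presentation
\begin{equation}\label{eq:Q1}
G=\fpres{a,b,c,d}{v_iw_i\ \ (i\geq i_0)},
\end{equation}
where $\{v_i\}\subset F(c,d)$ is a $C'(\frac1{11})$ family with $|v_i|=11|w_i|$. (Small $i$ must be omitted for such a family to exist.) It asks whether $a$ is generalized loxodromic. The answer depends on the $v_i$.

\begin{theorem}\label{thm:Q1}
In \eqref{eq:Q1}, suppose that $v_i=\prod_{j=1}^{N_i}cd^{e_{ij}}$, where the $e_{ij}$ are pairwise distinct positive integers and $100\leq N_i\leq N_{i+1}$. Then $a$ is generalized loxodromic if and only if $\sup_i i/N_i<\infty$.
\end{theorem}

Both cases occur. Since $|w_i|$ grows exponentially, when $N_i\leq i^2$ and $i_0$ is large we can choose distinct $e_{ij}$ within ten per cent of $11|w_i|/N_i$ so that $|v_i|=11|w_i|$, and these words satisfy $C'(\frac1{11})$.

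For $N_i=i^2$ we have $\nu(v_iw_i)=O(i^2)$, while at least $2^{i-m}$ letters of $w_i$ are covered by copies of $a^m$ when $i\geq m\geq2$. So \eqref{eq:crit} fails although $a$ is generalized loxodromic, and Theorem \ref{thm:iff} is false without a hypothesis such as (a) or (b).

\subsection{Questions}
The group $G$ may be distorted in $G'$, so Theorem \ref{thm:main} does not decide whether acylindrical hyperbolicity is a quasi-isometry invariant. We also leave the following open.
\begin{enumerate}
\item Can all loxodromic elements of a given acylindrical action be made strongly contracting in one Cayley graph?
\item Is there an explicit condition on the relators which is necessary and sufficient for every $C'(\frac16)$ presentation?
\end{enumerate}

\subsection*{Plan of the paper}
Background is collected in \S\ref{sec:prelim}, and Theorem \ref{thm:main} is proved in \S\ref{sec:overgroup}. The sufficient conditions and examples are in \S\ref{sec:suff}, and the obstructions are in \S\ref{sec:nec}. The last two sections do not use \S\ref{sec:overgroup}.

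\section{Preliminaries}\label{sec:prelim}

\subsection{WPD elements and contraction}
An isometry $g$ satisfies \textbf{WPD} if for every $\eps$ and every point $o$ there is an $n$ such that only finitely many group elements move both $o$ and $g^no$ by at most $\eps$. A subset $Y$ of a graph is \textbf{$\rho$--contracting} if, whenever $d(x,z)\leq d(x,Y)$, the points of $Y$ closest to $x$ or to $z$ form a set of diameter at most $\rho(d(x,Y))$. Strong contraction is the case of constant $\rho$. It is preserved on replacing $Y$ by a set at finite Hausdorff distance \cite[Lemma 6.3]{ACGH1}.

\begin{theorem}[{\cite[Theorem 1.4]{Os}, \cite[Theorem H]{BBF}}]\label{thm:known}
For $g\in G$, each of the following is equivalent to being generalized loxodromic.
\begin{enumerate}
\item $g$ is loxodromic on a hyperbolic Cayley graph on which $G$ acts acylindrically.
\item $g$ has infinite order and lies in a virtually cyclic hyperbolically embedded subgroup $E(g)$.
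\item $g$ is strongly contracting and WPD for some action on a geodesic metric space.
\item $g$ is loxodromic and WPD for a cobounded action on a quasi-tree.
\end{enumerate}
\end{theorem}

The quasi-tree of \cite{BBF} consists of the translates of a quasi-axis of $g$, joined by edges of a fixed length, which is why the action in (4) is cobounded. Loxodromic isometries of hyperbolic spaces are strongly contracting, so (3) includes loxodromic WPD elements of hyperbolic spaces.

\subsection{Small cancellation theory}
A set of relators $R$ always consists of non-empty cyclically reduced words and is closed under inversion and cyclic conjugation. A \textbf{piece} is a common prefix of two distinct elements of $R$. The condition $C'(\lambda)$ requires $|u|<\lambda|r|$ for every piece $u$ in $r\in R$, and $C(7)$ requires that no relator be a concatenation of fewer than seven pieces. We write $C_r$ for the cycle labeled by $r$.

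More generally, let $\Gamma$ be a directed graph labeled by a set $S$ so that paths without backtracking have reduced labels. Let $G(\Gamma)$ be the group generated by $S$ with the labels of closed paths as relators. A piece is now a labeled path admitting two label-preserving maps to $\Gamma$ which do not differ by a label-preserving automorphism. The graph satisfies $Gr'(\frac16)$ if each piece in a simple closed path $\gamma$ is shorter than $|\gamma|/6$. A $C'(\frac16)$ presentation corresponds to a disjoint union of cycles.

\begin{theorem}\label{thm:graphical}
Let $\Gamma$ satisfy $Gr'(\frac16)$.
\begin{enumerate}
\item \cite[Lemma 2.15]{GS} Every label-preserving map from a component of $\Gamma$ to $\Cay(G(\Gamma),S)$ is an isometric embedding with convex image. These images are called embedded components.
\item \cite[Theorem 4.1]{ACGH2} A geodesic $\alpha$ in $\Cay(G(\Gamma),S)$ is strongly contracting if its non-empty intersections with embedded components are uniformly strongly contracting in those components.
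\item \cite[Corollary 4.14]{ACGH2} Suppose that the components are cycles, and let $\rho(r)$ be the greatest length of the intersection of $\alpha$ with an embedded component of length at most $r$. If $\rho$ is sublinear, then $\alpha$ is $\rho'$--contracting, where $\rho'(r)=C\rho(Cr+C)+C$ for some $C$.
\end{enumerate}
\end{theorem}

We will repeatedly use the following observation. Suppose that a prefix $u$ of $r\in R$ is a subword of a power of $w$ and $|u|>|w|$. Then $r$ and its cyclic shift by $|w|$ letters agree in their first $|u|-|w|$ letters. If $w$ has infinite order in $G$ these two relators are distinct, since otherwise a conjugate of $w$ would commute with $r$ in $F(S)$. Hence
\begin{equation}\label{eq:period}
\text{the first $|u|-|w|$ letters of $u$ form a piece.}
\end{equation}

\begin{lemma}\label{lem:taut}
If $g$ has infinite order in a $C'(\frac16)$ group, then a conjugate of $g$ or $g^2$ is represented by a taut word.
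\end{lemma}

\begin{proof}
A cyclically reduced word is taut if none of its powers contains more than half of a relator. Let $w$ be a shortest word representing a conjugate of $g$. Suppose that $r=uv\in R$, where $|u|>|r|/2$ and $u$ is a subword of a positive power of $w$. Minimality gives $|w|\leq|r|/2$. After cyclically permuting $w$ we have $u=wp$, and $0<|p|<|r|/6$ by \eqref{eq:period}. Thus $w=pq$, and $|q|,|v|$ both lie in $(|r|/6,|r|/2]$. We may assume that $u$ is as long as possible for the cycle $C_r$. Then $q$ and $v$ have different first letters and different last letters, so $w'=v^{-1}q$ is cyclically reduced. It represents $w^2$, as $r=pqpv$.

Each letter adjacent to a factor $q$ or $v^{-1}$ in a positive power of $w'$ differs from the corresponding letter adjacent to that factor in $r^{\pm1}$, because $pq$, $qp$, $pv$ and $vp$ are reduced. Let $u'$ be a common subword of such a power and a relator $r'$. If $u'$ lies in one factor, then either it is a piece or $|r'|=|r|$, and so $|u'|\leq|r'|/2$. Otherwise the junctions between factors cut $u'$ into pieces. Since $q$ and $v^{-1}$ are not pieces there are only two of these, and $|u'|<|r'|/3$. Hence $w'$ is taut.
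\end{proof}

\section{Making generalized loxodromic elements strongly contracting}\label{sec:overgroup}

In Theorem \ref{thm:main}, the implication (3)$\Rightarrow$(2) is clear. A free action on a locally finite graph is proper, so (2)$\Rightarrow$(1) follows from Theorem \ref{thm:known}. For the rest of this section $g$ is a generalized loxodromic element of a countable group $G$.

\begin{lemma}\label{lem:X}
There are a symmetric generating set $X$ of $G$, a map $\pi\colon G\to\Z$ with $\pi(g^j)=j$, and integers $J,N\geq1$ with the following properties.
\begin{enumerate}
\item $|\pi(xy)-\pi(x)|<J/2$ for all $x\in G$ and $y\in X$.
\item If $x_0,\dots,x_n$ is a path in $\Cay(G,X)$ and $\pi(x_0)+J/2\leq j\leq\pi(x_n)-J/2$, then some $x_i$ lies in $g^jX$.
\item For each $u\in G$ the set $\Phi(u)=\{y\in X\mid u\in Xg^Jy\cup Xg^{-J}y\}$ has at most $N$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
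Take an action as in Theorem \ref{thm:known}(4), with basepoint $o$, and let $g^{\pi(x)}o$ be a point of $\fgen go$ closest to $xo$. In a quasi-tree, a path passes uniformly close to every point of a geodesic with the same endpoints. By hyperbolicity there is therefore a $\Delta$ such that every path from $xo$ to $x'o$ passes within $\Delta$ of $g^jo$ whenever $\pi(x)+\Delta\leq j\leq\pi(x')-\Delta$.

Choose $L\geq2\Delta$ so that $X=\{x\mid d(o,xo)\leq L\}$ generates $G$. Then (1) holds for large $J$, since projection is coarsely Lipschitz. For (2), take $J\geq2\Delta$ and join consecutive points $x_io$ by geodesics. Some $x_io$ is within $\Delta+L/2\leq L$ of $g^jo$.

Let $K$ be the set of elements moving both $o$ and $g^Jo$ by at most $2L$. They move each $g^io$, $0\leq i\leq J$, by an amount bounded independently of $J$. So $K$ is finite for large $J$, by WPD. If $xg^Jy=x'g^Jy'$ with $x,x',y,y'\in X$, then $x^{-1}x'\in K$, and this element and $y$ determine $y'$. The case of $g^{-J}$ is the same, with $g^{-J}Kg^J$ in place of $K$. Hence (3) holds with $N=2|K|$.
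\end{proof}

\subsection{Codes}
Fix an enumeration $X=\{\xi_0,\xi_1,\dots\}$, allowing repetitions, and an enumeration of each set $\Phi(u)$. Consider the finite alphabet
\[
\Sigma=\{\mathtt0,\mathtt1,\mathtt2,+,-,\#,z_1,\dots,z_N\}.
\]
For $a\geq0$ let $[a]$ be the word consisting of $\lfloor a/2\rfloor$ copies of $\mathtt2$ followed by the digit $a\bmod2$. Its length is at most $a/2+1$.

\begin{definition}\label{def:code}
\textbf{Codes} $\sigma\in\Sigma^*$ and their \textbf{values} $\bar\sigma\in X$ are defined recursively.
\begin{enumerate}
\item $[n]$ is a code with value $\xi_n$.
\item Let $\sigma_1,\dots,\sigma_s$ be codes and $\eps_1,\dots,\eps_s$ signs, where $s\geq1$. For $i<s$ let $a_i$ be the length of the longest common prefix of $\sigma_i$ and $\sigma_{i+1}$. Let $\beta_i$ be the rest of $\sigma_i$, and put $b_i=|\beta_i|$. If $y$ is the $k$th element of $\Phi(\bar\sigma_1^{\eps_1}\cdots\bar\sigma_s^{\eps_s})$, then $\sigma_s\omega$ is a code with value $y$, where
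\[
\omega=\eps_s\ \big([a_{s-1}]\beta_{s-1}\#\eps_{s-1}\big)\cdots\big([a_1]\beta_1\#\eps_1\big)\ z_k.
\]
\end{enumerate}
\end{definition}

The parentheses are not part of the word, so
\begin{equation}\label{eq:omega}
|\omega|\leq2+\sum_{i<s}(a_i/2+b_i+3).
\end{equation}

\begin{lemma}
Each code has only one derivation, so its value is well defined.
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ be codes with given derivations, and suppose that one of $\sigma\#$, $\sigma'\#$ is a prefix of the other. We show by induction on $|\sigma|+|\sigma'|$ that the derivations agree.

Each derivation expresses its code as a word $[n]$ followed by a sequence of suffixes $\omega$. We compare these from left to right. The initial words agree, as no $[n]$ is a prefix of another. After the initial word, and after each suffix, the next symbol is $\#$ if the code has ended and a sign otherwise. Within a suffix, each $\eps_i$ is followed either by some $z_k$, which ends the suffix, or by a word $[a]$, which is then the same in both derivations.

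In the latter case let $\alpha$ be the prefix of length $a$ of the code read last. The next codes in the two derivations are $\alpha\beta$ and $\alpha\beta'$, where one of $\beta\#$, $\beta'\#$ is a prefix of the other. They are shorter than $\sigma$ and $\sigma'$, because $|\sigma_i|\leq|\sigma_{i+1}|+b_i$ in Definition \ref{def:code}. By induction they have the same derivation, and the comparison continues.
\end{proof}

\subsection{The graph}
For each $x\in G$ let $T_x$ be the tree with vertices $(x,\tau)$, $\tau\in\Sigma^*$, and an edge labeled $s$ from $(x,\tau)$ to $(x,\tau s)$ for each $s\in\Sigma$. We identify its root with $x$, and call $h(x,\tau)=|\tau|$ the \textbf{depth}. For every $x\in G$ and every code $\sigma$ attach a new path, called a \textbf{$\sigma$--bridge}, from $(x,\sigma)$ to $(x\bar\sigma,\sigma)$, with label
\[
(e_1^2\,\sigma f_1^2)(e_2^2\,\sigma f_2^2)\cdots(e_{24}^2\,\sigma f_{24}^2).
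\]
Here $e_i,f_i$ are new letters. The bridge has length $24(|\sigma|+4)$, and the $24$ displayed subpaths are its \textbf{blocks}.

Call the resulting graph $\Gamma$. It is connected and has bounded degree. It is labeled by the finite set $S'=\Sigma\cup\{e_i,f_i\}$, and $G$ acts on it freely, preserving labels. Extend $\pi$ to $\Gamma$ by giving it the value $\pi(x)$ on $T_x$ and on the interiors of the bridges which start in $T_x$. Then $\pi$ changes by less than $J/2$ along each edge, so $j\mapsto g^j$ is a quasi-geodesic in $\Gamma$.

The codes were designed for the following estimate, in which it is essential that the coefficient of $|\gamma|$ is $1$.

\begin{lemma}\label{lem:shortcut}
Let $\gamma$ be a geodesic from a vertex $p\in T_x$ to a vertex $p'\in T_{x'}$, where $x\in g^jX$, $x'\in g^{j'}X$ and $|j-j'|=J$. Then
\[
d(g^{j'},p')\leq h(p)+|\gamma|+52.
\]
\end{lemma}

\begin{proof}
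By Lemma \ref{lem:X}(1) we have $x\neq x'$. So $\gamma$ crosses $s\geq1$ bridges, say with codes $\sigma_1,\dots,\sigma_s$ and in directions $\eps_1,\dots,\eps_s$. It ends with a path of some length $t$ from $(x',\sigma_s)$ to $p'$. We use the notation of Definition \ref{def:code}. Between the $i$th bridge and the next, $\gamma$ travels a distance $2b_i+|\sigma_{i+1}|-|\sigma_i|$ in a tree. Before the first bridge it travels at least $|\sigma_1|-h(p)$. Therefore
\[
h(p)+|\gamma|\geq|\sigma_s|+24(|\sigma_s|+4)+t+\sum_{i<s}(24a_i+26b_i+96).
\]

The element $y=g^{-j'}x'$ lies in $\Phi(x^{-1}x')$, and $x^{-1}x'=\bar\sigma_1^{\eps_1}\cdots\bar\sigma_s^{\eps_s}$. Let $\sigma_s\omega$ be the corresponding code for $y$. From the root $g^{j'}$ go to $(g^{j'},\sigma_s\omega)$, cross the bridge to $(x',\sigma_s\omega)$, go to $(x',\sigma_s)$, and continue to $p'$. This path has length
\[
|\sigma_s|+24(|\sigma_s|+4)+t+26|\omega|.
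\]
By \eqref{eq:omega}, $26|\omega|\leq52+\sum_{i<s}(13a_i+26b_i+78)$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:constrict}
There is a constant $B$ such that if $\pi(p)+3J\leq j\leq\pi(p')-3J$, then every geodesic from $p$ to $p'$ in $\Gamma$ passes within $B$ of $g^j$. Consequently $g$ is strongly contracting in $\Gamma$.
\end{proposition}

\begin{proof}
The trees visited by the geodesic define a path in $\Cay(G,X)$. Apply Lemma \ref{lem:X}(1) and (2) four times. This gives successive vertices $p_0,p_1,p_2,p_3$ of the geodesic, with $p_i$ in a tree $T_x$ such that $x\in g^{j+(i-2)J}X$. Let $\gamma_i$ be the subpath from $p_{i-1}$ to $p_i$. We can choose $p_1,p_2$ so that $\gamma_2$ begins and ends with a bridge, possibly the same one. Then $h(p_1),h(p_2)\leq|\gamma_2|/24$.

Applying Lemma \ref{lem:shortcut} to $\gamma_3$ and to the reverse of $\gamma_1$, we obtain
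\begin{align*}
|\gamma_1|+|\gamma_2|+|\gamma_3|&\leq d(p_0,g^{j-2J})+d(1,g^{3J})+d(g^{j+J},p_3)\\
&\leq|\gamma_1|+|\gamma_3|+|\gamma_2|/12+104+d(1,g^{3J}).
\end{align*}
So $|\gamma_2|$ and $h(p_1)$ are uniformly bounded. Lemma \ref{lem:shortcut}, applied to $\gamma_2$, now bounds $d(g^j,p_2)$.

The deduction of strong contraction is standard (compare \cite{ACT}). Let $g^i$ be a point of $Y=\fgen g$ closest to $p$. If $|i-\pi(p)|\geq6J$, a geodesic from $p$ to $g^i$ passes within $B$ of one of the points $g^{\pi(p)\pm3J}$, and must end at most $B$ later. Hence $|i-\pi(p)|$ is uniformly bounded.

Now let $d(p,p')\leq d(p,Y)$. If $|\pi(p)-\pi(p')|\geq6J$, a geodesic from $p$ to $p'$ also passes within $B$ of one of $g^{\pi(p)\pm3J}$, and again it must end at most $B$ later. So $|\pi(p)-\pi(p')|$ is uniformly bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
No vertex of $\Gamma$ has two outgoing or two incoming edges with the same label. A path labeled $e_i^2\sigma f_i^2$ is necessarily the $i$th block of a $\sigma$--bridge, and $G$ acts transitively on the $\sigma$--bridges. So no piece contains a block.

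A simple closed path $\gamma$ contains a bridge. If $h$ is the greatest length of the code of a bridge in $\gamma$, then $|\gamma|\geq24(h+4)$. A subpath of $\gamma$ containing no block consists of at most two incomplete blocks and one path of length at most $2h$ in a tree. Its length is at most $4h+6<|\gamma|/6$. Hence $\Gamma$ satisfies $Gr'(\frac16)$.

Put $G'=G(\Gamma)$. By Theorem \ref{thm:graphical}(1) we may regard $\Gamma$ as a convex subgraph of $\Cay(G',S')$, with the root $1$ at the identity. Send $x\in G$ to the label of a path from the root $1$ to the root $x$. Since $G$ preserves labels this is a homomorphism $G\to G'$, and it is injective because $\Gamma$ embeds.

By Proposition \ref{prop:constrict} and local finiteness, geodesics of $\Gamma$ from $g^{-n}$ to $g^n$ subconverge to a bi-infinite geodesic $\alpha$ which passes within $B$ of every $g^j$. Thus $\alpha$ is at finite Hausdorff distance from $\fgen g$ and is strongly contracting in $\Gamma$. The depths of its vertices in trees are bounded, so its subpaths which contain no block have bounded length.

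Let $k\Gamma\neq\Gamma$ be another embedded component. By convexity $k\Gamma\cap\alpha$ is a subpath of $\alpha$. If it contained a block $\beta$, then $k^{-1}\beta$ would be a path in $\Gamma$ with the same label. It would therefore be a $G$--translate of $\beta$, giving $k\in G$ and $k\Gamma=\Gamma$. So these intersections have uniformly bounded diameter. By Theorem \ref{thm:graphical}(2), $\alpha$ is strongly contracting in $\Cay(G',S')$, and hence so is $\fgen g$.
\end{proof}

\section{Detecting generalized loxodromic elements}\label{sec:suff}

\subsection{A test using diagrams}
Let $G=\fpres SR$ be any presentation. Let $w$ be a cyclically reduced word of infinite order such that common subwords of relators and powers of $w$ have bounded length. A word is \textbf{short} if it is empty, a letter, or a subword of a relator. The Cayley graph $\hat X$ with respect to all short words is the coned-off graph of Gruber and Sisto \cite{GS}; see \cite{AH2} for generalizations. Our choice of minimal diagrams, and the proof of hyperbolicity below, follow \cite{GS}.

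A \textbf{$k$--polygon}, $k\geq1$, is a word $w^nx_1\cdots x_kw^{n'}y_1\cdots y_k$ which is trivial in $G$, where the $x_i,y_i$ are short. A \textbf{minimal diagram} for it is a van Kampen diagram of least area, where we also allow each $x_i$ and $y_i$ to be replaced by a short word representing the same element.

Place such a diagram on the sphere. Add a vertex outside it, joined by $2k+2$ \textbf{spokes} to the corners of the polygon. The faces of the sphere are then the \textbf{cells} of the diagram, two \textbf{long faces} along $w^n$ and $w^{n'}$, and $2k$ \textbf{short faces}. No vertex has degree one. Vertices of degree at least three are \textbf{nodes}. They cut the boundary of a face $f$ into $\deg f$ \textbf{arcs}.

An arc between two cells is labeled by a piece, since the diagram is reduced. The same holds for an arc $u$ between a cell and a short face with label $\alpha u\beta$. Otherwise only one relator would begin with $u$, so the cell would have label $u\beta\gamma\alpha$ for some $\gamma$. Replacing $\alpha u\beta$ by $\gamma^{-1}$ would then remove the cell.

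Given $R_0\subseteq R$, call a face \textbf{good} if it is long, or if it is a cell with label in $R_0$ which shares an edge with a long face. The other faces are \textbf{bad}.

\begin{proposition}\label{prop:test}
Suppose there are a finite set $R_0$ and a constant $C$ such that $\sum_{f\textup{ bad}}\deg f\leq Ck$ in every minimal diagram of a $k$--polygon. Then $\hat X$ is hyperbolic and $w$ is loxodromic and WPD on $\hat X$.
\end{proposition}

\begin{proof}
Any two vertices of the diagram on one cell or one short face are equal or adjacent in $\hat X$. Taking $n=n'=0$, we see that a loop of length $k$ in $\hat X$ can be filled by at most $Ck$ triangles. So $\hat X$ is hyperbolic \cite[III.H.2.9]{BH}.

Let $S_0$ be the finite set of letters occurring in $w$ or $R_0$. In a minimal diagram, let $\mathcal E$ be the set of edges, other than spokes, which separate a good face from a bad one. Their labels lie in $S_0$. Arcs between good and bad faces have bounded length, so $|\mathcal E|\leq C'k$ for a constant $C'$. The mod $2$ boundary of the union of the bad faces consists of $\mathcal E$ and the four spokes bounding the long faces. Hence the mod $2$ boundary of $\mathcal E$ is the sum of the four endpoints of the two long sides.

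Suppose that $w^n$ has length at most $k$ in $\hat X$, and take a corresponding polygon with $n'=0$. Then $\mathcal E$ contains a path from $1$ to $w^n$. Each vertex of this path lies on a good face, so it is at bounded $S_0$--distance from some $w^i$. Since $w$ has infinite order and $S_0$ is finite, the exponents $i$ for adjacent vertices differ by a bounded amount. Thus $|n|=O(k)$, and $w$ is loxodromic.

Finally fix $k$, and let $\Omega$ be the finite set of elements of $S_0$--length at most $C'k$. Choose $n$ with $w^n\notin\Omega$. If $x$ moves both $1$ and $w^n$ by at most $k$, there is a $k$--polygon whose long sides have endpoints $1,w^n$ and $xw^n,x$. A path in $\mathcal E$, possibly trivial, joins $1$ to one of the other three. Therefore $x\in\Omega\cup\Omega w^{-n}$, and $w$ is WPD.
\end{proof}

To verify the hypothesis we assign angles to the corners of faces, and put $\kappa(f)=2\pi-\sum(\pi-\theta)$, summing over the angles $\theta$ of $f$. If the angles at every vertex add up to at least $2\pi$, then Euler's formula gives $\sum_f\kappa(f)\geq4\pi$. Long faces will always have all angles equal to $\pi$, so this becomes
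\begin{equation}\label{eq:GB}
\sum_{f\text{ a cell or a short face}}\kappa(f)\geq0.
\end{equation}

\begin{lemma}\label{lem:base}
If moreover the presentation is $C(7)$ and $w$ is taut, then $w$ is generalized loxodromic.
\end{lemma}

\begin{proof}
Let $R_0$ consist of the cyclic conjugates and inverses of those relators which begin with a subword of a power of $w$ that is not a piece. Only finitely many such subwords occur in relators, and each begins just one. So $R_0$ is finite.

Give angle $\pi$ to corners of long faces and to corners at vertices of degree two. Give any other corner the angle $2\pi/3$, $\pi/2$ or $0$, according as none, one or both of its edges lie on a long face. At a node with no long corner the angle sum is at least $3\cdot2\pi/3$. With one long corner it is at least $\pi+2\cdot\pi/2$, and with more it is also at least $2\pi$.

Every cell or short face has $\kappa(f)\leq2\pi-\frac\pi3\deg f$. For $\deg f\geq7$ this is at most $-\frac\pi{21}\deg f$. A cell with $\deg f\leq6$ has an arc which is not a piece, so it is good. If it has at least two arcs on long faces, each contributes at least $\pi$ to $\sum(\pi-\theta)$, and $\kappa(f)\leq0$. If it has exactly one, then $\deg f\geq5$ by tautness, and $\kappa(f)\leq2\pi-2\cdot\frac\pi2-3\cdot\frac\pi3=0$. Now \eqref{eq:GB} gives $\sum_{f\text{ bad}}\deg f\leq84k$. Apply Proposition \ref{prop:test} and Theorem \ref{thm:known}.
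\end{proof}

\subsection{Subdividing relators}
As in \cite{AH}, we cut relators along new chords. Because we count pieces instead of measuring them, each chord can be a single edge.

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Call an edge of $C_r$ \textbf{marked} if it lies on a run of length at least $m|w|$. By \eqref{eq:crit} there is a $C\geq1$ such that $C_r$ has at most $C\nu(r)$ marked edges. Put $K=|w|+7$ and fix an integer $M\geq\max\{m|w|,4CK\}$. We construct a new presentation of $G$ to which Lemma \ref{lem:base} applies.

Take one relator $r$ from each class under inversion and cyclic conjugation. Write $r=z^e$, where $z$ is not a proper power. The label-preserving automorphisms of $C_r$ are its $e$ rotations. Let $l$ be the number of marked edges in one period.

If $l<M$, keep $r$ unchanged. Its runs are shorter than $2M$. Indeed, a longer run would force $|z|<M$, and would have periods $|z|$ and $|w|$ and length at least $|z|+|w|$. Then $r$ would be a subword of a power of $w$, contrary to tautness.

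Otherwise let $n=\lfloor l/M\rfloor$. In one period, call the endpoint of every $M$th marked edge a \textbf{cut vertex}. Since $\nu(z)\geq l/C\geq4Kn$, a greedy choice gives $4n$ edge-disjoint subpaths of the period whose labels have $\nu\geq K$. At least $3n$ of them have no cut vertex in their interior; call these \textbf{anchors}. Repeat these choices in every period. A path of $2M$ marked edges now has a cut vertex in its interior.

Starting with the cycle $C_r$, perform the following step $n$ times. Among the remaining cut vertices and anchors, choose a cut vertex which is immediately followed by an anchor. Let $u$ label the subpath of the current cycle from that vertex to the end of that anchor. Introduce a generator $y$ and the relator $uy^{-1}$. Replace each of the $e$ rotates of the subpath, which have disjoint interiors, by a chord labeled $y$. Discard the cut vertices and anchors just used. At the end, replace $r$ by the label of the remaining cycle.

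These are Tietze transformations. The new relators label the regions of a disc with boundary $C_r$, cut by a rotation-invariant family of non-crossing chords. Each region has a whole anchor on its boundary. The two edges of $C_r$ at a cut vertex are never consecutive in a region. So common subwords of new relators and powers of $w$ are shorter than $2M$.

We claim that every new piece is an old piece or a single letter $y^{\pm1}$. Two occurrences of a word over $S$ which is not an old piece differ by a rotation of some $C_r$. Rotations preserve the regions, so the two occurrences begin the same new relator. The chords labeled $y$ form one orbit under rotation, and no two edges leaving a vertex have the same label. So a two-letter word involving $y$ labels at most one path up to rotation. This path lies on at most one region, because two regions share at most one edge. This proves the claim.

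If a new relator containing an anchor were a concatenation of $t$ pieces and single letters, the anchor would have $\nu\leq t+1$. Hence $t\geq|w|+6$, and the new presentation is $C(7)$. By \eqref{eq:period}, a subword $u$ of an old relator which is a subword of a power of $w$ has $\nu(u)\leq|w|+1$. If a new relator containing an anchor consisted of such a $u$ and at most three pieces, the anchor would have $\nu\leq|w|+5<K$. So $w$ is still taut, and Lemma \ref{lem:base} applies.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm:Q3}(1)]
For $k\geq1$ put $u_k=\prod_{j=0}^{20}b^{(-1)^j}c^{21k+j}$. Choose positive integers $R_k$ with $n_k:=\lfloor R_k/|u_k|\rfloor>k\rho(R_k)+k$, and let
\[
G=\fpres{a,b,c,t}{t^{R_k}at^{-R_k}=u_k\ \ (k\geq1)}.
\]
The $k$th relator contains ten disjoint subwords $bc^eb^{-1}$, none of which is a piece. So the presentation is $C(7)$ and $a$ is taut. The homomorphism to $\Z$ sending $a,b$ to $1$ and $c,t$ to $0$ shows that $\fgen a$ is a geodesic. No relator contains $a^2$, so $a$ is generalized loxodromic by Theorem \ref{thm:suff}.

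The exponent sum of $t$ shows that $a^jt^{-R_k}$ is at distance $R_k$ from $\fgen a$, and that $a^j$ is a closest point. The points $t^{-R_k}$ and $a^{n_k}t^{-R_k}=t^{-R_k}u_k^{n_k}$ are at distance at most $R_k$. So any contraction function for $\fgen a$ has value at least $n_k>k\rho(R_k)+k$ at $R_k$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:Q1}]
The element $a$ has infinite order by Greendlinger's lemma. Put $t_i=w_ia^{i+1}$. Then $G$ is generated by $a,c,d,t_1,t_2,\dots$, subject to $t_{i+1}=t_i^2a$ for $i\geq1$ and $v_it_i=a^{i+1}$ for $i\geq i_0$.

Let $s_i=\lfloor N_i/100\rfloor$, and write $v_i=v_{i,1}\cdots v_{i,s_i}$, where each $v_{i,j}$ consists of at least $100$ of the factors $cd^e$. Since $i/N_i$ is bounded, there is an $M$ such that we can write $i+1=\sum_{j=1}^{s_i}m_{i,j}$ with $0\leq m_{i,j}\leq M$. Add generators $y_{i,j}$ for $0<j<s_i$. Let $y_{i,0}$ be the empty word and let $y_{i,s_i}=t_i$. Then $G$ is presented by the relators
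\[
t_it_iat_{i+1}^{-1}\quad(\textbf{squares}),\qquad v_{i,j}\,y_{i,j}\,a^{-m_{i,j}}y_{i,j-1}^{-1}\quad(\textbf{large cells}).
\]

We apply Proposition \ref{prop:test} with $w=a$ and $R_0=\emptyset$. A corner of a square has angle $\pi/2$ if one of its edges is labeled $a$, and $\pi/3$ otherwise. Corners of long faces, and all corners between two $a$--edges, have angle $\pi$. Any other corner which involves a spoke, an $a$--edge or a $t_i$--edge is \textbf{special} and has angle $2\pi$. The remaining corners have angle $2\pi/3$ at nodes and $\pi$ elsewhere.

The angle sum is clearly at least $2\pi$ at a vertex with a special corner, and so at both ends of each spoke. It is also at least $2\pi$ at any other vertex with no edges labeled $a$ or $t_i$. At the remaining vertices, each corner belongs to a square or lies between two $a$--edges. Record a corner by the labels of its two outgoing edges. The corners of squares then form a graph with edges
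\[
\{a,t_i^{-1}\},\ \{a^{-1},t_{i+1}^{-1}\}\ \text{ of length }\tfrac\pi2,\qquad\{t_i^{-1},t_i\},\ \{t_i,t_{i+1}\}\ \text{ of length }\tfrac\pi3.
\]
The edges of length $\pi/3$ form a tree in which distinct $t_i^{-1}$ are at distance at least $\pi$. So every cycle in this graph has length at least $2\pi$, and every path from $a$ to $a^{-1}$ has length at least $\pi$. Consecutive square corners do not backtrack in this graph, since the diagram is reduced. Hence the angle sum is at least $2\pi$ at every vertex.

Let $\delta(f)$ be the number of angles $2\pi/3$ in a large cell or short face $f$. A large cell has at most three special corners and a short face at most six, so $\deg f\leq\delta(f)+M+6$. A large cell contains $50$ disjoint subpaths labeled $cd^ec$. None is a piece, so each has a node in its interior and $\delta(f)\geq50$. Therefore
\[
\kappa(f)\leq5\pi-\tfrac\pi3\delta(f)\leq-\tfrac\pi5\delta(f)
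\]
for large cells. Short faces have $\kappa(f)\leq8\pi-\frac\pi3\delta(f)$, and squares have $\kappa(f)=-\pi/3$. By \eqref{eq:GB} the total degree of the cells and short faces is $O(k)$, as required.
\end{proof}

\section{Detecting non-generalized loxodromic elements}\label{sec:nec}

\subsection{Cocycles}
In this subsection $G=\fpres SR$ is $C'(\frac16)$, $S$ is finite, and $w$ is generalized loxodromic. Norms are taken in $\ell^1(G)$, on which $G$ acts by left translation.

Choose representatives $1=e_1,\dots,e_p$ for the left cosets of $\fgen w$ in $E=E(w)$, and put $A=\{e_iw^j\mid j\geq0\}$. For $h\in E$ the function
\[
\chi(h)=\mathbf1_{hA}-\mathbf1_A
\]
is finitely supported, and $\chi(hh')=\chi(h)+h\chi(h')$. The function $\chi(w^n)$ has absolute value $1$ at the $|n|$ points $w^i$ with $\min\{0,n\}\leq i<\max\{0,n\}$. By the cocycle identity, it is supported within a constant distance $D_0$ of the path labeled $w^n$.

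Suppose that $P_1,\dots,P_s$ are edge-disjoint subpaths of an embedded relator, where $P_j$ starts at $x_j$ and has label $w^{n_j}$, $n_j\neq0$. Let $I_j$ be the set of vertices $x_jw^i$ of $P_j$ at distance more than $D_0$ from both of its ends. The relator is isometrically embedded, so
\begin{equation}\label{eq:nocancel}
\Big|\sum_jx_j\chi(w^{n_j})\Big|=1\ \text{ on }\ \bigsqcup_jI_j,\qquad|I_j|\geq|n_j|-2D_0-2.
\end{equation}

We extend $\chi$ in two ways. The first is a special case of a theorem of Hull and Osin on hyperbolically embedded subgroups.

\begin{lemma}[{\cite[Theorem 1.4]{HO}}]\label{lem:HO}
There are a map $q\colon G\to\ell^1(G)$ and a constant $D$ such that $q|_E=\chi$ and $\|q(xy)-q(x)-xq(y)\|\leq D$ for all $x,y\in G$.
\end{lemma}

The second is a variant of the polygon inequality of \cite{DGO} which is used in \cite{AH}. Two elements are \textbf{commensurable} if they have conjugate non-zero powers.

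\begin{lemma}\label{lem:powers}
Let $U,V\subset G$ be finite, where no element of $U$ is commensurable with $w$. There is a constant $C$ with the following property. Suppose that $h_1\cdots h_k=1$, where $h_j\in\fgen w$ for $j$ in some set $\mathcal J$, and each other $h_j$ lies in $V$ or is a power of an element of $U$. Then
\[
\Big\|\sum_{j\in\mathcal J}h_1\cdots h_{j-1}\chi(h_j)\Big\|\leq Ck.
\]
\end{lemma}

\begin{proof}
Take $\Cay(G,X)$ as in Theorem \ref{thm:known}(1). Every element acts on it elliptically or loxodromically \cite[Lemma 2.2]{Bo}. Let $w,u_1,\dots,u_n$ represent the commensurability classes of loxodromic elements of $U\cup\{w\}$. By \cite[Corollary 3.11]{AMS}, after replacing $X$ by a generating set with an equivalent word metric, the family $E,E(u_1),\dots,E(u_n)$ is hyperbolically embedded with respect to $X$. Put
\[
F=F(X)*E*E(u_1)*\cdots*E(u_n).
\]
By \cite[Theorem 4.24]{DGO} there is a set of relators in the kernel of $F\to G$ with the following properties. They have bounded length and involve only finitely many letters from the subgroups. Every word of length $\ell$ in the kernel is a product of $O(\ell)$ conjugates of them and their inverses.

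Extend $\chi$ to a cocycle $F\to\ell^1(G)$ which vanishes on the other free factors. On the kernel it is a homomorphism, and it is bounded on the conjugates of the relators. So it has norm $O(\ell)$ on words of length $\ell$ in the kernel. Each element of $U$ is elliptic or conjugate into some $E(u_i)$. Hence each $h_j$ with $j\notin\mathcal J$ is represented by a word of bounded length containing no letter from $E$. Represent the other $h_j$ by single letters from $E$, and evaluate the cocycle on the product.
\end{proof}

\begin{lemma}\label{lem:noncomm}
Let $a,s\in S$ be distinct, with $a$ of infinite order. If the relators contain arbitrarily high powers of both, then $a$ and $s$ are not commensurable.
\end{lemma}

\begin{proof}
All powers of $a$ and $s$ are pieces. If $a^p$ and $s^q$ were conjugate, with $p,q\neq0$, there would be a reduced annular diagram with these boundary labels and at least one cell \cite[V.5.2]{LS}. Cap it off with two faces to obtain a sphere. Each cell has at least seven arcs, so $\sum_f(6-\deg f)<12$. This contradicts Euler's formula.
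\end{proof}

\subsection{The obstructions}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
By tautness, runs are shorter than $r$. By maximality, two distinct runs can only overlap in subpaths shorter than $|w|$. Discard those of the $s$ given runs which are shorter than $5|w|$. From each of the others remove between $|w|$ and $2|w|$ edges at each end, leaving edge-disjoint paths $P_j$ labeled $w^{n_j}$. The total length of the given runs is at most $|w|\sum|n_j|+5|w|s$.

Fix an integer $L\geq1$, and cut the rest of the relator into at most $s+|r|/L$ non-trivial subpaths of length at most $L$. Let these have initial vertices $y_k$ and labels $u_k$. By Lemma \ref{lem:HO},
\begin{equation}\label{eq:defect}
\Big\|\sum_jx_j\chi(w^{n_j})+\sum_ky_kq(u_k)\Big\|\leq D(2s+|r|/L).
\end{equation}

We claim that for fixed $j$ and $h\in G$ there are at most $4|w|+6$ pairs $(z,k)$ with $z\in I_j$ and $y_k^{-1}z=h$. Each of $z$ and $k$ determines the other, and at most $4|w|+2$ of the $y_k$ lie on the run containing $P_j$. For any other pair, consider a geodesic from $z$ to $y_k$. By convexity it follows the relator, in one of two directions. For the same reason $h^{-1}$ is represented by at most two geodesic words. Given the direction, the distance from $z$ to the end of the run is the length of the longest prefix of the label which agrees with $www\cdots$ or with $w^{-1}w^{-1}\cdots$, as appropriate. So the direction and the label determine $z$. This proves the claim.

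Since $\|q(u)\|=O(|u|)$ and $S$ is finite, there is a constant $\Lambda>1$, independent of $L$, such that for every $j$
\[
\sum_{z\in I_j}\sum_k|q(u_k)(y_k^{-1}z)|\leq(4|w|+6)\sum_{|u|\leq L}\|q(u)\|\leq\Lambda^L.
\]
Restrict the function in \eqref{eq:defect} to $\bigsqcup I_j$ and use \eqref{eq:nocancel}. This shows that the total length of the given runs is $O(|r|/L+s\Lambda^L)$. Note that $s\leq|r|$. The choice $L=\max\{1,\lfloor\frac12\log_\Lambda(|r|/s)\rfloor\}$ gives the bound $O(|r|/\log(1+|r|/s))$.

Finally, for $m\geq2$ there are at most $|r|/(m-1)$ runs of length at least $m|w|$, which gives the bound on $\sat_{w^m}(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q3}(2)]
The word $a$ is taut. By Theorem \ref{thm:nec} with $s=1$, the geodesic $\fgen a$ meets a relator $r$ in a path of length $O(|r|/\log(1+|r|))$. Apply Theorem \ref{thm:graphical}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
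Sufficiency is Theorem \ref{thm:suff}, so suppose that $w$ is generalized loxodromic. Under (b), Theorem \ref{thm:nec} gives $\sat_{w^{m_0}}(r)=O(1/\log(1+|r|))$, and \eqref{eq:crit} follows.

Assume (a). If runs have bounded length, then $\sat_{w^m}(r)=0$ for large $m$. Otherwise \eqref{eq:period} and (a) force $w$ to be a power of a generator $a$, and we may assume that $w=a$. Let $U$ be the set of the other generators whose powers in relators are unbounded. Let $V$ be the finite set of powers of the remaining generators which occur in relators. By Lemma \ref{lem:noncomm}, these sets satisfy the hypothesis of Lemma \ref{lem:powers}.

Each $r\in R$ is a concatenation of $O(\nu(r))$ powers of generators. Lemma \ref{lem:powers} and \eqref{eq:nocancel} show that the powers of $a$ among them have total length $O(\nu(r))$. This is \eqref{eq:crit} with $m=1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:Q1}]
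Suppose that $a$ is generalized loxodromic. By Lemma \ref{lem:noncomm}, $a$ and $d$ are not commensurable. In $G$ we have
\[
a^{i+1}=w_i^{-1}w_{i+1}w_i^{-1}=v_iv_{i+1}^{-1}v_i,
\]
and the right-hand side is a product of at most $6N_{i+1}$ letters $c^{\pm1}$ and powers of $d$. Lemma \ref{lem:powers}, with $U=\{d\}$ and $V=\{c^{\pm1}\}$, gives
\[
i+1\leq\|\chi(a^{i+1})\|\leq C(6N_{i+1}+1).\qedhere
\]
\end{proof}

\begin{thebibliography}{ACGH19}

\bibitem[AH18a]{AH} C.~R. Abbott and D. Hume, \emph{The geometry of generalized loxodromic elements}, arXiv:1802.03089.

\bibitem[AH18b]{AH2} C.~R. Abbott and D. Hume, \emph{Actions of small cancellation groups on hyperbolic spaces}, arXiv:1807.10524.

\bibitem[AMS16]{AMS} Y. Antol\'in, A. Minasyan and A. Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. 10 (2016).

\bibitem[ACGH17]{ACGH1} G.~N. Arzhantseva, C.~H. Cashen, D. Gruber and D. Hume, \emph{Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction}, Doc. Math. 22 (2017).

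\bibitem[ACGH19]{ACGH2} G.~N. Arzhantseva, C.~H. Cashen, D. Gruber and D. Hume, \emph{Negative curvature in graphical small cancellation groups}, Groups Geom. Dyn. 13 (2019).

\bibitem[ACT15]{ACT} G.~N. Arzhantseva, C.~H. Cashen and J. Tao, \emph{Growth tight actions}, Pacific J. Math. 278 (2015).

\bibitem[BBF15]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).

\bibitem[Bow08]{Bo} B.~H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008).

\bibitem[BH99]{BH} M.~R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[DGO17]{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

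\bibitem[DY26]{DY} L. Ding and W. Yang, \emph{Sublinear projection tracking in acylindrically hyperbolic groups}, arXiv:2607.25555.

\bibitem[GS18]{GS} D. Gruber and A. Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018).

\bibitem[HO13]{HO} M. Hull and D. Osin, \emph{Induced quasi-cocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).

\bibitem[LS77]{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Ols99]{Ol} A.~Yu. Olshanskii, \emph{Distortion functions for subgroups}, in Geometric group theory down under, de Gruyter, 1999.

\bibitem[Osi16]{Os} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[RV21]{RV} K. Rafi and Y. Verberne, \emph{Geodesics in the mapping class group}, Algebr. Geom. Topol. 21 (2021).

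\bibitem[Sis16]{Si} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016).

\bibitem[Zbi24]{Zb} S. Zbinden, \emph{Hyperbolic spaces that detect all strongly-contracting directions}, arXiv:2404.12162.

\end{thebibliography}

\end{document}
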